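\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Red}{\operatorname{Red}}
\newcommand{\wo}{w_\circ}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{introconj}{Maximality Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introremark}{Remark}

\begin{document}

\title{Multi-cluster complexes are not maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceballos, Labb\'e, and Stump conjectured that the multi-cluster complex has the most facets among all subword complexes of words of the same length.
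We disprove this by treating a word as a strip that can be refined without limit.
In type $A_n$ the conjecture fails for every $k$, including the Catalan case $k=1$, once $n/k$ is large.
The predicted maximum is at most $4^{kn}$, while we construct words with at least $(\log (n/k))^{(1-o(1))kn}$ facets.
In particular, the number of facets of a subword complex of type $A$ has no exponential bound in terms of its dimension.
We conclude by showing that the conjecture fails for all large $k$ in every irreducible finite Coxeter group of rank at least three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a finite Coxeter group of rank $n$ whose longest element $\wo$ has length $N$.
Knutson and Miller \cite{KM04} associated to each word $Q$ in the simple reflections a simplicial complex $\Delta(Q,\wo)$, whose facets are the complements of the reduced words for $\wo$ inside $Q$.
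These subword complexes include the cluster complexes of \cite{FZ03} and the complexes of multitriangulations and pseudotriangulations \cite{PP12,S11}.
Ceballos, Labb\'e, and Stump \cite{CLS14} singled out, for each $k\geq 1$, a word with $kn+N$ letters whose subword complex they called the multi-cluster complex.
For $k=1$ it is dual to the generalized associahedron.
The geometric realization of these complexes has been studied extensively, for example in \cite{BCL15,CS23,BGS26,L26}.

This paper concerns their size.
Write $f(Q,\wo)$ for the number of facets of $\Delta(Q,\wo)$, and $f_k(W)$ for the number of facets of the multi-cluster complex.
The following upper bound statement was proposed in \cite[Section 9]{CLS14}, together with a prediction about the case of equality.

\begin{introconj}
If $Q$ has $kn+N$ letters, then $f(Q,\wo)\leq f_k(W)$.
\end{introconj}

There are two reasons to be interested in it.
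\begin{itemize}
\item It holds in rank two. There the multi-cluster complex is the boundary of a cyclic polytope \cite{CLS14}, and the inequality is a case of the upper bound theorem for spheres \cite{S75}.
\item For $k=1$ in type $A$, it predicts a Catalan bound for the number of facets in terms of the dimension. By \cite{PP12}, this would imply that $m$ points in general position in the plane have at most $16^m$ pointed pseudotriangulations, far below the bound in \cite{BSS13}.
\end{itemize}
We know of no earlier counterexample.

Our approach has a parallel in the continuous associahedron of Kulkarni, Matherne, Mousavand, and Rock \cite{KMMR21}.
They replace the Auslander--Reiten quiver by a strip in which time is continuous, and they place each finite associahedron inside finer and finer subdivisions of that strip.
We use none of their theorems, but both parts of this idea have analogues for arbitrary words.
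Repeated refinement of the strip handles large rank, and continuous time handles fixed rank.

\subsection{Refining the strip}

We draw a facet as a reduced pipe dream in a rectangular strip.
A zigzag through its elbows determines a refinement with one more row (Definition \ref{def:refinement}).
All zigzags in the same rows lead to facets of the same larger complex.
Our main construction refines many times, at widely separated scales, in such a way that the same elbows supply fresh choices at every scale.

\begin{thm}[Theorem \ref{thm:large rank}]\label{thm:A}
For every $\e>0$ there is an $x_0$ with the following property.
Whenever $k\geq 1$ and $n\geq x_0k$, there is a word $Q$ of type $A_n$ with $kn+N$ letters such that
\[
f(Q,\wo)\geq \bigl(\log (n/k)\bigr)^{(1-\e)kn}.
\]
\end{thm}

Since $f_k(A_n)\leq 4^{kn}$, the conjecture fails for every $k$.
The complex in Theorem \ref{thm:A} has dimension $kn-1$, so the conjecture cannot be repaired by any bound that is exponential in the dimension.

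\begin{introremark}
A single refinement is a rectangular version of the inflation of a $k$-crossing in a multitriangulation, due to Pilaud and Santos \cite{PS09}.
What is new here is the iteration in Section \ref{sec:frames}.
Permutations with many pipe dreams were studied in \cite{MPP19}, where the size of the permutation is fixed rather than the dimension of the complex.
\end{introremark}

\subsection{Continuous time}

When $W$ is fixed and $k$ is large, a periodic word behaves like a continuous strip in which each letter is available with some density.
The multi-cluster complex gives all letters the same density, and we show that this choice is not a critical point.

\begin{thm}[Theorem \ref{thm:fixed rank}]\label{thm:B}
Let $W$ be irreducible of rank at least three.
There is a $\delta>0$ such that, for all sufficiently large $k$, some word $Q$ with $kn+N$ letters satisfies $f(Q,\wo)\geq(1+\delta)f_k(W)$.
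\end{thm}

Thus the conjectured inequality holds for all $k$ in an irreducible group if and only if the rank is at most two.
Example \ref{xmp:explicit} gives a counterexample with $30$ letters in type $A_3$.

\subsection{Outline}
In Section \ref{sec:words} we collect the facts we need about words and pipe dreams.
Section \ref{sec:zigzags} introduces refinement along zigzags.
In Section \ref{sec:frames} we iterate refinements and prove Theorem \ref{thm:A}.
Section \ref{sec:time} treats continuous time and proves Theorem \ref{thm:B}.

\subsection{Setting and notation}
All Coxeter groups are finite, $S$ is the set of simple reflections, and $\ell$ is the length function.
For $w\in W$, we let $f(Q,w)$ be the number of sets of positions in $Q$ that spell a reduced word for $w$.
The \emph{excess} of $(Q,w)$ is $|Q|-\ell(w)$, the number of vertices in a facet of $\Delta(Q,w)$.
In type $A$, we write $s_i$ or simply $i$ for the transposition $(i,i+1)$.
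Logarithms are natural.

\section{Words and pipe dreams}\label{sec:words}

\subsection{Multi-cluster complexes}
Let $\mathbf c$ be a word that uses each element of $S$ once, and let $\mathbf{w}_\circ(\mathbf c)$ be the lexicographically first set of positions in $\mathbf c\mathbf c\mathbf c\cdots$ that spells a reduced word for $\wo$.
The \emph{multi-cluster complex} is $\Delta(\mathbf c^k\mathbf w_\circ(\mathbf c),\wo)$.
Up to isomorphism it does not depend on $\mathbf c$ \cite{CLS14}.

In type $A_n$ its facets correspond to the $k$-triangulations of an $(n+2k+1)$-gon \cite{PP12,S11,CLS14}.
These were counted by Jonsson \cite{J05}, and the count can be written as
\[
f_k(A_n)=\prod_{1\leq i\leq j\leq n}\frac{i+j+2k}{i+j}.
\]
For $k=1$ this is the Catalan number $C_{n+1}$.
Since $1+kx\leq(1+x)^k$ for $x\geq 0$, we obtain
\begin{equation}\label{eq:upper}
f_k(A_n)\leq C_{n+1}^{\,k}\leq 4^{kn}.
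\end{equation}

The following lemma lets us work with arbitrary elements in place of $\wo$.

\begin{lemma}\label{lem:padding}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item If $(Q,w)$ has excess at most $d$, then there is a word $Q'$ with $d+N$ letters such that $f(Q',\wo)\geq f(Q,w)$.
\item Suppose that $(Q_1,w_1)$ and $(Q_2,w_2)$ involve disjoint sets of generators. Then $f(Q_1Q_2,w_1w_2)\geq f(Q_1,w_1)f(Q_2,w_2)$, and the excesses add.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), append to $Q$ a reduced word for $w^{-1}\wo$, which has $N-\ell(w)$ letters.
Each reduced word for $w$ in $Q$ extends by these letters to a reduced word for $\wo$.
Then append arbitrary letters until the length is $d+N$.
For (2), we have $\ell(w_1w_2)=\ell(w_1)+\ell(w_2)$, so reduced words may be concatenated.
\end{proof}

\subsection{Pipe dreams in a strip}\label{sec:pipes}
We use the standard pictures of \cite{BB93,KM04}, drawn in a rectangle.
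Consider a grid with $R$ rows, numbered from the top, and $C$ columns, numbered from the left.
Fill each square with one of two tiles.
A \emph{cross} $+$ joins west to east and south to north.
An \emph{elbow} $\bullet$ consists of two disjoint arcs, joining west to north and south to east.
This produces $R+C$ pipes, which enter along the west and south sides and travel north and east.

\begin{definition}
Such a filling is a \emph{pipe dream} if no two pipes cross twice.
Its \emph{type} consists of $R$, $C$, and the matching between entrances and exits.
\end{definition}

Number the entrances $1,\dots,R+C$, going down the west side and then rightward along the south side.
Number the exits going rightward along the north side and then down the east side.
Read the rows from bottom to top, each from left to right, and attach the letter $s_{a+b-1}$ to the square $(a,b)$.
This gives a word $Q_{R,C}$.
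When the square $(a,b)$ is read, a cross exchanges the pipes in positions $a+b-1$ and $a+b$, and an elbow leaves them in place.
Hence the pipe dreams of a given type correspond to the reduced words in $Q_{R,C}$ for a permutation $w\in\mathfrak S_{R+C}$.
Their number is $f(Q_{R,C},w)$, and the excess of $(Q_{R,C},w)$ is the number of elbows in any one of them.

Our goal is therefore to find many pipe dreams of one type with few elbows.

\section{Refinement along zigzags}\label{sec:zigzags}

In this section we fix a pipe dream $D$ and a block of $\rho$ consecutive rows, which we renumber $1,\dots,\rho$ from the top.

\subsection{One zigzag}

\begin{definition}\label{def:refinement}
A \emph{zigzag} in the block is a sequence of elbows $(a,b_a)$, for $1\leq a\leq\rho$, with $b_1>b_2>\dots>b_\rho$.
The \emph{refinement} $D'$ of $D$ along the zigzag is obtained by replacing the block with the $\rho+1$ rows
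\[
D'(t,b)=\begin{cases}
D(t,b) & \text{if } t\leq\rho \text{ and } b\leq b_t,\\
D(t-1,b) & \text{if } t\geq 2 \text{ and } b\geq b_{t-1},\\
+ & \text{otherwise.}
\end{cases}
\]
All other rows are kept as they are.
\end{definition}

\begin{example}
Refining two rows along the zigzag with $b_1=3$ and $b_2=1$ gives
\[
\begin{matrix}\bullet&+&\bullet&\bullet\\ \bullet&+&\bullet&\bullet\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}\bullet&+&\bullet&+\\ \bullet&+&\bullet&\bullet\\ \bullet&+&\bullet&\bullet\end{matrix}
\]
The reduced word $s_3s_2$ has become $s_4s_3s_2s_4$.
\end{example}

\begin{lemma}\label{lem:one zigzag}
The following hold.
\begin{enumerate}
\item $D'$ is a pipe dream with one more row and $\rho$ more elbows than $D$.
\item The type of $D'$ depends only on the type of $D$ and the position of the block.
\item Given the position of the block, $D'$ determines $D$ and the zigzag.
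\end{enumerate}
\end{lemma}
\begin{proof}
Draw a curve $\zeta$ across $D$ from the west side to the east side, as follows.
It follows the lower boundary of row $\rho$ to the southwest corner of the square $(\rho,b_\rho)$, and passes diagonally between the two arcs of that elbow.
It then follows the lower boundary of row $\rho-1$ to the square $(\rho-1,b_{\rho-1})$, and so on.
It ends along the upper boundary of row $1$.
Pipes meet $\zeta$ only on its horizontal parts, where they pass from below $\zeta$ to above it.
So each pipe meets $\zeta$ at most once.

The filling $D'$ is obtained by moving everything below $\zeta$ down one row, lengthening the pipes that meet $\zeta$, and laying a new pipe in the gap.
The new pipe enters from the west in row $\rho+1$, climbs from row $a+1$ to row $a$ in column $b_a$, and leaves to the east in row $1$.
The old pipes cross one another as before, and the new pipe crosses exactly those that meet $\zeta$, once each.
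The $\rho$ elbows of the zigzag are doubled, and all other new tiles are crosses.
This proves (1).

The endpoints of $\zeta$ do not depend on the zigzag, so neither do the endpoints of any pipe of $D'$.
This proves (2).
For (3), follow the pipe of $D'$ that enters in row $\rho+1$.
The columns in which it climbs are $b_\rho,\dots,b_1$, and then the formula for $D'$ recovers $D$.
\end{proof}

\subsection{Parallel zigzags}
We now refine along $P$ zigzags in the same block and record where the old tiles go.

\begin{lemma}\label{lem:parallel}
For $1\leq a\leq\rho$ and $1\leq p\leq P$, let $(a,b(a,p))$ be elbows of $D$ such that
\[
b(a,p)<b(a,p+1)\qquad\text{and}\qquad b(a,p)<b(a-1,p)
\]
whenever both sides are defined.
Then $D$ can be refined $P$ times in succession, where step $p$ uses rows $p,\dots,p+\rho-1$ and the columns $b(1,p),\dots,b(\rho,p)$.
For $1\leq p<P$, the tiles $(a,b)$ of $D$ with $b(a,p)<b\leq b(a,p+1)$ end up in row $a+p$, in their original columns.
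\end{lemma}
\begin{proof}
Set $b(a,0)=0$.
We claim that after $p$ steps the tiles $(a,b)$ of $D$ with $b>b(a,p)$ lie in row $a+p$.
This is clear for $p=0$.
If it holds for some $p<P$, then the elbows $(a,b(a,p+1))$ form a zigzag in rows $p+1,\dots,p+\rho$.
Step $p+1$ moves the tiles with $b>b(a,p+1)$ down one row, which proves the claim.
It leaves the tiles with $b(a,p)<b\leq b(a,p+1)$ in row $a+p$.

Consider a later step $q\geq p+2$.
Either row $a+p$ lies above the rows it uses, or row $a+p$ is the $a'$th of those rows, where $a'=a+p-q+1<a$.
In the second case the zigzag meets that row in column $b(a',q)>b(a,q)>b(a,p+1)$.
In both cases our tiles stay where they are.
\end{proof}

\section{Frames and large rank}\label{sec:frames}

A zigzag is cheap if each of its $\rho$ elbows can be chosen in many ways, since it adds only $\rho$ to the excess.
The difficulty is that each refinement rearranges the elbows among the rows in a way that depends on our choices.
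In this section we describe a configuration of elbows that reappears, with a different shape, after a round of refinements.

\subsection{Frames}
Fix positive integers $h$ and $Y$, and set $X=2Y+1$.
For sets of tiles $G$ and $G'$, write $G\prec G'$ if every tile of $G$ is in a column strictly to the left of every tile of $G'$.

\begin{definition}\label{def:frame}
A \emph{$(\rho,m)$-frame} in a pipe dream is a block of consecutive rows, numbered $1,\dots,\rho$ from the top, together with sets $G(a,1),\dots,G(a,m)$ of exactly $hX$ elbows in each row $a$, such that
\[
G(a,i)\prec G(a,i+1)\qquad\text{and}\qquad G(a,i)\prec G(a-1,i+1)
\]
whenever both sides are defined.
\end{definition}

Any $\rho'$ consecutive rows of a $(\rho,m)$-frame form a $(\rho',m)$-frame.

\begin{proposition}\label{prop:round}
Let $D$ contain a $(\rho,m)$-frame, where $h$ divides $\rho$ and $m\geq 3\rho$.
Set $P=h(m-2\rho+2)$.
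There are at least
\[
(Y+1)^{(1-1/h)\rho(P-\rho)}
\]
ways to choose $P$ zigzags in the frame, as in Lemma \ref{lem:parallel}, so that rows $\rho+1,\dots,P$ of the refined block carry a $(P-\rho,\rho/h)$-frame.
\end{proposition}
\begin{proof}
We first choose the zigzags.
In row $a$, take the elbows in the sets $G(a,2(\rho-a)+i)$ for $1\leq i\leq P/h$, and number them $1,\dots,PX$ from left to right.
The largest index used is $2(\rho-1)+P/h=m$.
Given integers $u(a,p)$ with $|u(a,p)|\leq Y$, let $b(a,p)$ be the column of the elbow in row $a$ with number
\[
c(a,p)=(p-1)X+Y+1+u(a,p).
\]
Then $(p-1)X<c(a,p)\leq pX$, so $b(a,p)$ increases strictly with $p$.
This elbow belongs to $G(a,2(\rho-a)+\lceil p/h\rceil)$.
Since $G(a,i)\prec G(a-1,i')$ whenever $i'>i$, we have
\begin{equation}\label{eq:order}
b(a,p)<b(a-1,p)\qquad\text{and}\qquad b(a,p+1)<b(a-1,p)
\end{equation}
whenever both sides are defined.
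So Lemma \ref{lem:parallel} applies.

For $1\leq p<P$, let $E(a,p)$ be the set of elbows in row $a$ whose numbers lie in the interval $(c(a,p),c(a,p+1)]$.
It has $X+u(a,p+1)-u(a,p)\geq 1$ elements, and after the refinements it lies in row $a+p$.
Thus each new row $t$ with $\rho+1\leq t\leq P$ contains $E(a,t-a)$ for all $1\leq a\leq\rho$.
The two inequalities in \eqref{eq:order} give, for $a\geq2$,
\begin{equation}\label{eq:segments}
E(a,p)\prec E(a-1,p+1)\qquad\text{and}\qquad E(a,p)\prec E(a-1,p).
\end{equation}

For $1\leq j\leq\rho/h$, let $I_j=\{\rho-jh+1,\dots,\rho-(j-1)h\}$ and
\[
G'(t,j)=\bigcup_{a\in I_j}E(a,t-a).
\]
By the first relation in \eqref{eq:segments}, the sets $E(a,t-a)$ appear in row $t$ from left to right as $a$ decreases.
Hence $G'(t,j)\prec G'(t,j+1)$.
If $a=\min I_j$, then the rightmost piece of $G'(t,j)$ is $E(a,t-a)$ and the leftmost piece of $G'(t-1,j+1)$ is $E(a-1,t-a)$.
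So the second relation gives $G'(t,j)\prec G'(t-1,j+1)$.

It remains to control the sizes.
We have
\[
|G'(t,j)|=hX+\sum_{a\in I_j}u(a,t+1-a)-\sum_{a\in I_j}u(a,t-a).
\]
The sets $G'(t,j)$ therefore form a frame provided that
\begin{equation}\label{eq:diagonal}
\sum_{a\in I_j}u(a,t-a)=0\qquad\text{for all } \rho+1\leq t\leq P+1 \text{ and } 1\leq j\leq\rho/h.
\end{equation}
These $(P+1-\rho)\rho/h$ equations involve disjoint sets of $h$ unknowns.
Each has at least $(Y+1)^{h-1}$ solutions with $|u|\leq Y$, namely $(v_1-v_0,\dots,v_h-v_{h-1})$ with $v_0=v_h=0$ and $v_1,\dots,v_{h-1}\in\{0,\dots,Y\}$.
Set the remaining $u(a,p)$ to zero.
Different arrays $u$ give different families of zigzags, and the count follows.
\end{proof}

\begin{remark}
Without \eqref{eq:diagonal}, errors in the sizes of the sets could accumulate from one round to the next.
With it, the sizes are reproduced exactly, at the cost of a fraction $1/h$ of the degrees of freedom.
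\end{remark}

\subsection{Iterating the refinement}

\begin{proposition}\label{prop:iterate}
Let $k\geq1$, $L\geq 5$, and $Y\geq 1$ be integers with $X=2Y+1\leq L$, and set $V=k^2L^{6L+3}$.
There is a type of pipe dream with $R+C\leq V/k$ and with at most $(L+X)V$ elbows that is shared by at least $(Y+1)^{(L-4)V}$ pipe dreams.
\end{proposition}
\begin{proof}
Take $h=L$, and for $1\leq r\leq L+1$ set
\[
\rho_r=kL^{3(L+1-r)},\qquad m_r=L^2\rho_r,\qquad P_r=L(m_r-2\rho_r+2).
\]
Then $V=L\rho_1m_1$.
For $r\leq L$, the integer $L$ divides $\rho_r$, we have $\rho_r/L=m_{r+1}$, and
\begin{equation}\label{eq:P}
P_r\leq Lm_r,\qquad P_r-\rho_r-\rho_{r+1}\geq Lm_r-3L\rho_r=(1-3/L^2)Lm_r.
\end{equation}

Start with the pipe dream that has $\rho_1$ rows, $C=LXm_1$ columns, and no crosses.
It has $XV$ elbows.
Dividing its columns into $m_1$ intervals of length $LX$ makes it a $(\rho_1,m_1)$-frame.

We perform $L$ rounds.
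At the start of round $r$ we have some number $\varphi_r$ of $(\rho_r,m_r)$-frames in disjoint rows, with $\varphi_1=1$.
Apply Proposition \ref{prop:round} to each of them in turn.
Refining one frame does not alter the tiles in the others.
Each yields a $(P_r-\rho_r,m_{r+1})$-frame, which we cut from the top into $\lfloor(P_r-\rho_r)/\rho_{r+1}\rfloor$ frames with $\rho_{r+1}$ rows each, ignoring the rows left over.

The numbers $\varphi_r$ and the rows used by every refinement are independent of our choices.
By Lemma \ref{lem:one zigzag}(2), all the resulting pipe dreams have the same type.
By Lemma \ref{lem:one zigzag}(3), applied to the refinements in reverse order, the final pipe dream determines all the zigzags.
So different sequences of choices give different pipe dreams.

To count, let $V_r=\varphi_rL\rho_rm_r$, so that $V_1=V$.
Since $Lm_{r+1}=\rho_r$, we have
\[
V_{r+1}=\varphi_r\rho_r\cdot\rho_{r+1}\left\lfloor\frac{P_r-\rho_r}{\rho_{r+1}}\right\rfloor .
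\]
Hence $(1-3/L^2)V_r\leq V_{r+1}\leq V_r$ by \eqref{eq:P}.
Whatever the earlier choices were, round $r$ offers at least $(Y+1)^{e_r}$ choices, where
\[
e_r=\Bigl(1-\frac1L\Bigr)\varphi_r\rho_r(P_r-\rho_r)
\geq\Bigl(1-\frac1L\Bigr)\Bigl(1-\frac3{L^2}\Bigr)^{r}V
\geq\Bigl(1-\frac4L\Bigr)V.
\]
Thus we obtain at least $(Y+1)^{(L-4)V}$ pipe dreams.

Round $r$ adds $\varphi_r\rho_rP_r\leq V$ elbows, so there are at most $(X+L)V$ elbows at the end.
It adds $\varphi_rP_r\leq V/\rho_r\leq V/(kL^3)$ rows.
Also $\rho_1\leq V/(kL^3)$ and $C=XV/\rho_1\leq LV/(kL^3)$.
Altogether $R+C\leq(2L+1)V/(kL^3)\leq V/k$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:large rank}
For every $\e>0$ there is an $x_0$ such that, whenever $k\geq1$ and $n\geq x_0k$, some word $Q$ of type $A_n$ with $kn+N$ letters satisfies
\[
f(Q,\wo)\geq\bigl(\log(n/k)\bigr)^{(1-\e)kn}.
\]
In particular, there is an absolute constant $x_1$ such that the Maximality Conjecture fails for $(A_n,k)$ whenever $n\geq x_1k$.
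\end{theorem}
\begin{proof}
Let $x=n/k$.
Below, $o(1)$ denotes a quantity that tends to zero as $x\to\infty$, uniformly in $k$.
Set
\[
L=\left\lfloor\frac{\log x}{20\log\log x}\right\rfloor,\qquad Y=\left\lfloor\frac{L}{\log L}\right\rfloor .
\]
For large $x$, Proposition \ref{prop:iterate} applies.
By Section \ref{sec:pipes}, it gives a word $Q_0$ and a permutation $w$ of at most $V/k$ elements such that $(Q_0,w)$ has excess at most $d=(L+X)V$ and $f(Q_0,w)\geq(Y+1)^{(L-4)V}$.
For large $x$ we have
\[
\frac{d}{kn}\leq\frac{2L^{6L+4}}{x}\leq x^{-1/2}.
\]

Let $j=\lfloor kn/d\rfloor$, so that $jd=(1-o(1))kn$.
Since $jV/k\leq n/L\leq n$, we can place $j$ copies of $(Q_0,w)$ on disjoint intervals of $\{1,\dots,n\}$.
Their total excess is at most $kn$.
By Lemma \ref{lem:padding}, there is a word $Q$ with $kn+N$ letters such that
\[
\log f(Q,\wo)\geq j(L-4)V\log(Y+1).
\]
Now $X=o(L)$, so $j(L-4)V=(1-o(1))kn$.
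Also $\log(Y+1)=(1-o(1))\log\log x$.
This proves the first statement, and the second follows from \eqref{eq:upper}.
\end{proof}

\begin{remark}
The copies of $Q_0$ use only $s_1,\dots,s_{n-1}$, and both $B_n$ and $D_n$ have a standard parabolic subgroup of type $A_{n-1}$.
So the same lower bound holds in these types.
Their cluster complexes have at most $4^n$ facets \cite{FZ03}.
Hence the case $k=1$ of the conjecture fails in all classical types of large rank.
\end{remark}

\section{Continuous time and fixed rank}\label{sec:time}

Throughout this section $W$ is fixed, and $\Red$ is the set of reduced words for $\wo$.

\subsection{Densities}
A \emph{density} is a function $p\colon S\to\mathbb R_{\geq0}$ whose values sum to $1$.

\begin{definition}
Let $\nu_s(\mathbf w)$ be the number of occurrences of $s$ in a word $\mathbf w$.
The \emph{continuous facet count} of a density $p$ is
\[
F(p)=\sum_{\mathbf w\in\Red}\ \prod_{s\in S}p(s)^{\nu_s(\mathbf w)}.
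\]
\end{definition}

Thus $F(p)/N!$ is the volume of the set of reduced words placed in the strip $[0,1]\times S$, when the line $[0,1]\times\{s\}$ has mass $p(s)$.

\begin{lemma}\label{lem:limit}
Let $\mathbf u$ be a word of length $q$ in which each $s$ occurs $qp(s)$ times.
Suppose that $Q$ has length $M$ and consists of a power of $\mathbf u$ followed by a bounded number of letters.
Then, as $M\to\infty$,
\[
f(Q,\wo)=F(p)\frac{M^N}{N!}+O(M^{N-1}).
\]
\end{lemma}
\begin{proof}
Let $Q$ begin with $\mathbf u^m$, where $mq=M-O(1)$.
Only $O(M^{N-1})$ sets of $N$ positions contain one of the final letters or meet some copy of $\mathbf u$ twice.
Among the other sets, exactly $\binom mN\prod_s(qp(s))^{\nu_s(\mathbf w)}$ spell a given word $\mathbf w$ of length $N$.
Sum over $\mathbf w\in\Red$.
\end{proof}

The derivative of $F$ at the uniform density is governed by the totals $T_s=\sum_{\mathbf w\in\Red}\nu_s(\mathbf w)$.
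In type $A$ these were computed in \cite{AHRV07}, where they give a semicircle law.
The rotation of reduced words used there also yields the following comparison in every type.

\begin{lemma}\label{lem:leaf}
Let $W$ be irreducible of rank at least three.
Let $s$ be a leaf of its Coxeter graph and $t$ the neighbor of $s$.
Then $T_t>T_s$.
\end{lemma}
\begin{proof}
The map $\psi(r)=\wo r\wo$ is an involution of $S$, and it permutes $\Red$ when applied letter by letter.
If $r_1r_2\cdots r_N\in\Red$, then $r_2\cdots r_N\psi(r_1)\in\Red$.
So, for $\mathbf w\in\Red$, any $N$ consecutive letters of the cyclic word $\mathbf w\,\psi(\mathbf w)$ form an element of $\Red$.
In particular, they include every generator.

We claim that $t$ occurs between any two consecutive occurrences of $s$ in this cyclic word.
Otherwise there is a factor $s\,\mathbf x\,s$ in which all letters of $\mathbf x$ commute with $s$.
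This factor is not reduced, so it has more than $N$ letters.
But then its first $N$ letters omit $t$, a contradiction.

Therefore $\mathbf w\,\psi(\mathbf w)$ contains $t$ at least as often as it contains $s$.
Since the rank is at least three, $t$ has a neighbor $r\neq s$.
The word $trt$ is reduced, so it is a prefix of some $\mathbf w\in\Red$, and for this $\mathbf w$ the inequality is strict.
Summing over $\Red$ gives $2T_t>2T_s$.
\end{proof}

\begin{theorem}\label{thm:fixed rank}
Let $W$ be irreducible of rank $n\geq3$.
There is a $\delta>0$ such that, for all sufficiently large $k$, some word $Q$ with $kn+N$ letters satisfies $f(Q,\wo)\geq(1+\delta)f_k(W)$.
\end{theorem}
\begin{proof}
The Coxeter graph is a tree, so we may choose $s$ and $t$ as in Lemma \ref{lem:leaf}.
Let $p_0$ be the uniform density, and obtain $p_\tau$ from it by moving mass $\tau$ from $s$ to $t$.
Then
\[
\frac{d}{d\tau}F(p_\tau)\Big|_{\tau=0}=n^{1-N}(T_t-T_s)>0.
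\]
So $F(p_\tau)>F(p_0)$ for some rational $\tau\in(0,1/n)$.
Choose a word $\mathbf u$ with letter frequencies $p_\tau$, and let $Q$ consist of the first $M=kn+N$ letters of $\mathbf u\mathbf u\mathbf u\cdots$.
Apply Lemma \ref{lem:limit} to $Q$ and to $\mathbf c^k\mathbf w_\circ(\mathbf c)$.
It shows that $f(Q,\wo)/f_k(W)$ tends to $F(p_\tau)/F(p_0)>1$ as $k\to\infty$.
\end{proof}

\subsection{An explicit counterexample}
In type $A_3$ it is enough to move a single letter from a leaf to the middle vertex.

\begin{example}\label{xmp:explicit}
The multi-cluster complex with $k=8$ comes from the word $(213)^{10}$.
Number its factors $i=0,\dots,9$.
On a circle of length $20$, represent the letter $2$ of factor $i$ by the diameter $\{i,i+10\}$, its letter $1$ by the point $i+\frac12$, and its letter $3$ by the point $i+\frac{21}2$.
Comparing with the sixteen reduced words for $\wo$, we see that a set of letters spells one of them exactly when it consists of either
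\begin{itemize}
\item two diameters, and one point in each of the four arcs they cut out, or
\item three diameters, and one point in each of three alternate arcs among the six they cut out.
\end{itemize}

Below, $x,y,z$ are positive integers.
The diameter $\{0,10\}$ lies in $\sum_{x\leq 9}x^2(10-x)^2=3333$ sets of the first kind and in $2\sum_{x+y+z=10}xyz=1584$ sets of the second kind, for a total of $4917$.
By rotational symmetry there are $16665$ sets of the first kind and $5280$ of the second, so $f_8(A_3)=21945$.
Each point lies in $(4\cdot16665+3\cdot5280)/20=4125$ of these sets.

Next we count the sets that contain both the diameter $\{0,10\}$ and the point $\frac92$.
Those of the first kind number
\[
\sum_{x=5}^{9}x(10-x)^2+\sum_{x=1}^4x^2(10-x)=325+200=525.
\]
For the second kind, let the arcs starting at $0$ have lengths $x,y,z$, and distinguish which of them contains $\frac92$.
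With all sums taken over $x+y+z=10$, we get
\[
\sum_{x\geq5}yz+\sum_{x\leq4,\ z\leq5}xz+\sum_{x+y\leq4}xy=35+150+15=200.
\]

Now delete the letter represented by $\frac92$ and double the first letter $2$.
The resulting word
\[
Q=2\,(213)^4\,23\,(213)^5
\]
again has $30$ letters.
No reduced word uses both copies of the doubled letter, so
\[
f(Q,\wo)=(21945-4125)+(4917-725)=22012>f_8(A_3).
\]
\end{example}

We finish by noting that our results do not determine the true maximum.
In type $A_n$ with $k=1$, it lies between $(\log n)^{(1-o(1))n}$ and the trivial bound $\binom{N+n}{n}=n^{(1+o(1))n}$.

\begin{question}
Is there a constant $\kappa$ such that every subword complex of type $A$ with excess $d\geq3$ has at most $(\kappa\log d)^{d}$ facets?
\end{question}

\end{document}
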